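\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\Fq{\mathbb F_q}
\newcommand\Fqn{\mathbb F_{q^n}}
\newcommand\A{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\Gm{\mathbb G_{\mathrm m}}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cM{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Eu}{Eu}
\newcommand{\defn}{\textbf}

\begin{document}
\title{Primitive self-dual normal bases over large finite fields}
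\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every prime power $q$ above an absolute constant and every $n\geq 2$, whether $\Fqn/\Fq$ has a self-dual normal basis consisting of primitive elements. Such a basis exists whenever a self-dual normal basis does, unless $n=3$ and $q$ is a power of $9$. For large $q$ and $n$, we show more generally that every normal basis has the same Gram matrix as a primitive one. Both results come with asymptotic counts. They rest on a power-saving bound for character sums over nonlinear sets of about $q^{n/2}$ elements, which we deduce from a vanishing theorem for Kummer sheaves on the orthogonal circulant group.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, let $n\geq 2$, and write $\Tr$ for the trace of $\Fqn/\Fq$. An element $\alpha\in\Fqn$ is \defn{primitive} if it generates $\Fqn^\times$, and \defn{normal} if its conjugates form a basis over $\Fq$. It is \defn{self-dual} if
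\begin{equation}
\Tr(\alpha^{q^i}\alpha^{q^j})=\delta_{ij}\qquad(0\leq i,j<n),
\end{equation}
so that its conjugates form an orthonormal basis for the trace form. Self-dual normal bases are used in finite field arithmetic, coding theory and cryptography; see \cite{APV}.

Two classical theorems strengthen the normal basis theorem in these directions. The first completes work of Carlitz \cite{Car} and Davenport \cite{Dav}. The odd degree case of the second has an analogue over general fields \cite{BL}.

\begin{theorem}[\cite{LS,LW}]\label{thm:known}
~
\begin{enumerate}
\item \textup{(Lenstra--Schoof)} Every extension $\Fqn/\Fq$ has a primitive normal element.
\item \textup{(Lempel--Weinberger)} The extension $\Fqn/\Fq$ has a self-dual element if and only if $n$ is odd, or $q$ is even and $n\equiv 2\pmod 4$.
\end{enumerate}
\end{theorem}

We call $(q,n)$ \defn{admissible} if it satisfies the condition in (b). The two statements suggest two problems. For admissible $(q,n)$, can one element be both primitive and self-dual? More generally, which Gram matrices of normal bases come from primitive elements? Part (a) has many refinements, for example with prescribed trace \cite{CH} or with a normal inverse \cite{CHu}, and the possible Gram matrices for $q=2$ are studied, without primitivity, in \cite{ZFLG}. To our knowledge, however, neither problem has been solved for all large $n$ over even one base field.

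The difficulty is that self-dual elements are scarce: there are only about $q^{n/2}$ of them \cite{JMV,APV}. Detecting the defining equations by additive characters gives complete sums over $\Fqn$, and even square-root cancellation in each of these leaves an error as large as the main term.

We solve the first problem over all but finitely many base fields, in all degrees.

\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $q_0$ with the following property. For $q>q_0$ and $n\geq 2$, the extension $\Fqn/\Fq$ has a primitive self-dual element if and only if $(q,n)$ is admissible and is not of the form $(9^a,3)$.
\end{theorem}

The exception holds for every power of $9$: in that case all self-dual elements are squares. Theorem~\ref{thm:main} follows from a counting result, which also solves the second problem for large $q$ and $n$. For a normal element $\beta$, put
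\[
S_\beta:=\{\alpha\in\Fqn:\Tr(\alpha^{1+q^i})=\Tr(\beta^{1+q^i})\text{ for all }i\}.
\]
This is the set of normal elements with the same Gram matrix as $\beta$.

\begin{theorem}\label{thm:count}
Let $\beta\in\Fqn$ be normal over $\Fq$. Assume one of the following:
\begin{enumerate}
\item $n\geq 10^6$;
\item $\beta$ is self-dual, $n\geq2$, and $(q,n)$ is not of the form $(9^a,3)$.
\end{enumerate}
Put $\delta=1/(2\cdot 10^6)$. Then every nontrivial character $\chi$ of $\Fqn^\times$ satisfies
\begin{equation}\label{eq:char}
\Big|\sum_{\alpha\in S_\beta}\chi(\alpha)\Big|\leq (2^{13}q^{-\delta})^n\,|S_\beta|.
\end{equation}
If moreover $q>q_0$, then
\begin{equation}\label{eq:count}
\frac{\#\{\alpha\in S_\beta\text{ primitive}\}}{|S_\beta|}=\frac{\varphi(q^n-1)}{q^n-1}\,(1+\varepsilon),\qquad |\varepsilon|\leq q^{-\delta n/2}.
\end{equation}
\end{theorem}

The main point is that $q_0$ depends on neither $n$ nor $p$. We have not optimized the constants, and our $q_0$ is very large. Apart from the exceptional family, this paper leaves the existence problem open for the finitely many $q\leq q_0$, including $q=2$.

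We prove \eqref{eq:char} by showing that a rank one sheaf on an intersection of quadrics has no cohomology in a range of degrees proportional to $n$. The closest earlier work is that of Sawin and Shusterman \cite{SS1,SS2}, who used vanishing of cohomology to pass the square-root barrier for short intervals in $\Fq[T]$, with $q$ large and fixed. Deducing such vanishing from Artin's theorem and a study of stalks at infinity is also the method of the nonresonance theorems for hyperplane arrangements; see \cite{CDO}. A short interval is an affine space whose boundary has normal crossings at infinity. Our varieties are nonlinear, and they can meet the coordinate hyperplanes very degenerately. To handle this, we choose a special linear section at infinity and bound the stalks along it by a local form of the P\'olya--Vinogradov inequality (Lemma~\ref{lem:key}).

\subsection*{Plan of the paper}
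Section~\ref{sec:prelim} contains elementary facts about the group algebra of a cyclic group, and the tools we need from \'etale cohomology. Section~\ref{sec:key} proves the vanishing theorem, Theorem~\ref{thm:key}. We convert it into a count of primitive elements for $n\geq10^6$ in Section~\ref{sec:count}. The remaining degrees, including the exceptional family, are treated in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=\overline{\mathbb F}_q$. Varieties are separated of finite type over $k$, and points are $k$-points.

\subsection{The orthogonal circulant group}
Let $R_N=k[x]/(x^N-1)$ and $R=R_n$. We write elements of $R_N$ as $u=\sum_{i\in\Z/N}u_ix^i$, and put $\bar u(x)=u(x^{-1})$. The \defn{orthogonal circulant group} is
\[
G:=\{\gamma\in R:\gamma\bar\gamma=1\},
\]
with its reduced structure. It is a smooth commutative algebraic group. Each coset of $G$ in $R^\times$ has the form $X=\{u\in R:u\bar u=g\}$ for a unit $g$. We set
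\[
X^*:=\{u\in X:u_i\neq0\text{ for all }i\}.
\]

\begin{lemma}\label{lem:image}
Let $f$ be a nonconstant divisor of $x^n-1$, and let $\nu\in\{1,2\}$. The image of the homomorphism $G\to(k[x]/f)^\times$, $\gamma\mapsto\gamma^\nu$, has dimension at least $\frac{\deg f}{2\nu}-1$.
\end{lemma}
\begin{proof}
Let $\rho$ be the largest integer with $2\nu\rho<\deg f$. Consider the $\theta\in(k^\times)^\rho$ with $\theta_l^n\neq1$ and $\theta_l\theta_{l'}\neq1$ for all $l,l'$. Then $v=\prod_l(1-\theta_lx)$ is a unit of $R$, and $v/\bar v\in G$. Suppose that $\theta$ and $\theta'$ give the same element of the image. The Laurent polynomial $(v\bar v')^\nu-(\bar vv')^\nu$ is divisible by $f$ and has exponents in $[-\nu\rho,\nu\rho]$, so it is zero. The zeros in $k^\times$ of the rational function $v/\bar v$ are the $\theta_l^{-1}$. Hence $\theta'$ is a permutation of $\theta$, and the image has dimension at least $\rho$.
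\end{proof}

\subsection{Polynomials supported on two intervals}
An \defn{interval} of length $L$ in $\Z/N$ is a set of $L$ consecutive residues.

\begin{lemma}\label{lem:two}
Let $1\leq L\leq N/100$, and let $0\neq\tau\in R_N$ be supported on a union of two intervals of length $L$. Put $f=\gcd(\tau,x^N-1)$. Then either $\deg f<N/5$, or $f$ divides $b\cdot(x^D-c)$, where $b\neq0$ is a polynomial of degree less than $L$, $D$ is a proper divisor of $N$, and $c\in k^\times$.
\end{lemma}
\begin{proof}
Assume $\deg f\geq N/5$. After a cyclic shift, $\tau=a+x^sb$ with polynomials $a,b$ of degree less than $L$. Both are nonzero because $\deg f\geq L$. By Dirichlet's approximation theorem, there are integers $1\leq t\leq10$ and $\rho\equiv ts\pmod N$ with $|\rho|\leq N/10$. The Laurent polynomial $x^\rho b^t-(-a)^t$ is divisible by $f$, and its exponents differ by at most $|\rho|+t(L-1)<N/5$. It is therefore zero, and $a/b$ is a scalar times a power of $x$.

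Thus $\tau=b\cdot(x^{s'}-c')$ up to a unit, with $0\leq s'<N$ and $c'\in k^\times$. If $s'=0$, then $c'\neq1$ and $f\mid b$, which is impossible. So $D=\gcd(s',N)$ is a proper divisor of $N$. Modulo $x^N-1$ and $x^{s'}-c'$, the element $x^D$ is congruent to a scalar $c\in k^\times$. This gives $f\mid b\cdot(x^D-c)$.
\end{proof}

\begin{definition}
A family $(\lambda_i)_{i\in\Z/N}$ of linear forms on a vector space $V$ is \defn{$L$-spread} if the forms indexed by any union of two intervals of length $L$ are linearly independent.
\end{definition}

For any family of linear forms on $V$ and any $v\in V$, we write $Z(v)=\{i:\lambda_i(v)=0\}$.

\begin{lemma}\label{lem:zeros}
Let $(\lambda_i)_{i\in\Z/N}$ be $L$-spread on $V$, where $2L\leq N$. Put $I=\{0,\dots,L-1\}$ and $V_I=\bigcap_{i\in I}\ker\lambda_i$. For any integer $r\geq0$, the vectors $v\in V_I$ with $|Z(v)\setminus I|>rN/L$ lie in finitely many subspaces of $V_I$ of codimension greater than $r$.
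\end{lemma}
\begin{proof}
The complement of $I$ is covered by at most $N/L$ intervals of length $L$. One of them contains more than $r$ elements of $Z(v)\setminus I$, and the corresponding forms are independent on $V_I$.
\end{proof}

\subsection{Kummer sheaves}
We use constructible $\Ql$-complexes, where $\ell\neq p$, and omit Tate twists. We freely use proper and smooth base change, duality, and the K\"unneth formulas for $Rf_!$ and $Rf_*$; see \cite{SGA,BBD}.

A \defn{Kummer sheaf} is a rank one lisse sheaf $\cM$ on $\Gm$ that is trivialized by $y\mapsto y^e$ for some $e$ prime to $p$. For an invertible function $f$, write $\cM(f)=f^*\cM$. Then $\cM(ff')\simeq\cM(f)\otimes\cM(f')$, and $\cM(f)$ is \'etale locally constant. For the inclusion $\jmath:\Gm\to\A^1$, we have
\begin{equation}\label{eq:kummer}
R\Gamma(\A^1,\jmath_!\cM)=0\ \text{ for all }\cM,\qquad (R\jmath_*\cM)_0=0\ \text{ for nontrivial }\cM.
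\end{equation}
A \defn{Kummer product} is a sheaf $\bigotimes_l\cM_l(y+c_l)$, with finitely many Kummer sheaves $\cM_l$, on the complement of the points $-c_l$ in $\A^1$. It is tame of rank one.

\subsection{Weak Lefschetz and Betti numbers}
The following form of the weak Lefschetz theorem needs no genericity.

\begin{lemma}\label{lem:lefschetz}
Let $\iota:U\to\PP$ be an immersion of a smooth variety of pure dimension $d$ into a projective space, and let $\cF$ be lisse on $U$. Let $0\leq r<d$, and let $\Lambda\subseteq\PP$ be cut out by $d-r$ linear forms. If the stalks of $R\iota_*\cF$ along $\Lambda$ vanish in degrees $\leq r$, then $H^a(U,\cF)=0$ for $a\leq r$.
\end{lemma}
\begin{proof}
The complex $K=R\iota_*\cF$ lies in perverse degrees $\geq d$. By Artin's theorem \cite[\S4.1]{BBD}, $H^a_c(O,K)=0$ for $a<d$ and every affine open $O\subseteq\PP$. Since $\PP\setminus\Lambda$ is a union of $d-r$ affine opens, Mayer--Vietoris gives $H_c^a(\PP\setminus\Lambda,K)=0$ for $a\leq r$. In these degrees $H^a(U,\cF)=H^a(\PP,K)$ injects into $H^a(\Lambda,K)=0$.
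\end{proof}

To bound Betti numbers we follow Katz's method \cite{Ka2}. Write $\Eu$ for the compactly supported Euler characteristic. We use three published results.
\begin{enumerate}
\item (Bombieri \cite{Bo}; see also \cite{Ka2}.) A subvariety of $\A^m$ defined by $s$ equations of degree at most $e$ has $|\Eu|\leq(4e+9)^{m+s}$.
\item (Deligne \cite{Il}.) If a rank one lisse sheaf $\cF$ on $U$ has finite order prime to $p$, then $\Eu(U,\cF)=\Eu(U)$.
\item (Deligne \cite[\S3.4 and Appendix]{Ka1}.) Let $U\subseteq\A^m$ be smooth, locally closed and of pure dimension $d$, and let $\cF$ be lisse. For a general affine hyperplane $H$, the map $H^a(U,\cF)\to H^a(U\cap H,\cF)$ is bijective for $a<d-1$ and injective for $a=d-1$.
\end{enumerate}

\begin{lemma}\label{lem:betti}
Let $X$ be a coset of $G$, and let $\cL=\bigotimes_i\cL_i(u_i)$ with Kummer sheaves $\cL_i$. Then $\sum_a\dim H^a(X^*,\cL)\leq2^{12n}$.
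\end{lemma}
\begin{proof}
Let $X^*=U_d\supseteq U_{d-1}\supseteq\dots\supseteq U_0\supseteq U_{-1}=\emptyset$ be successive general hyperplane sections. They are smooth and affine. By (c) and Artin's theorem, $H^*(U_a,U_{a-1};\cL)$ is concentrated in degree $a$. It surjects onto $H^a(U_a,\cL)$, into which $H^a(X^*,\cL)$ injects. By duality and (b),
\[
\dim H^a(X^*,\cL)\leq|\Eu(U_a)|+|\Eu(U_{a-1})|.
\]
Inclusion--exclusion over the coordinate hyperplanes expresses $\Eu(U_a)$ as a signed sum of $2^n$ Euler characteristics. Each is that of a variety defined by $n$ equations of degree at most $2$ in an affine space of dimension at most $n$. By (a), the total Betti number is at most $2(n+1)2^n17^{2n}\leq2^{12n}$.
\end{proof}

\section{Stalks at infinity and the key vanishing theorem}\label{sec:key}

This section proves the geometric statement behind Theorem~\ref{thm:count}.

\begin{theorem}[Key Theorem]\label{thm:key}
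Let $n\geq10^6$, let $X$ be a coset of $G$ in $R^\times$, and let $\cL_i$, for $i\in\Z/n$, be nontrivial Kummer sheaves. Put $\cL=\bigotimes_i\cL_i(u_i)$. Then
\[
H^a(X^*,\cL)=0\qquad\text{for all }a\leq n/10^6.
\]
\end{theorem}

We will apply Lemma~\ref{lem:lefschetz}, so we first need ways to bound stalks.

\subsection{A P\'olya--Vinogradov bound}
The next lemma is the cohomological version of completing a character sum.

\begin{lemma}\label{lem:pv}
Let $V$ be a vector space, $T$ a variety, and $Z$ a finite set. For each $i\in Z$, take a linear form $\lambda_i$ on $V$, a regular function $\xi_i$ on $T$, and a Kummer product $\cF_i$. Let $U\subseteq V\times T$ be the open set on which all factors of $\cF=\bigotimes_i\cF_i(\lambda_i+\xi_i)$ are defined, and let $\pi:U\to T$ be the projection. Suppose that, for the indices $i$ in some $I_0\subseteq Z$, the forms $\lambda_i$ are independent and the sheaves $\cF_i$ are nonconstant. Then
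\[
R^a\pi_*\cF=0\qquad\text{for }a<|I_0|-2|Z\setminus I_0|.
\]
\end{lemma}
\begin{proof}
Put $s=|Z\setminus I_0|$. Let $W\subseteq k^Z$ be the image of $(\lambda_i)_i$, so that $\dim W\geq|I_0|$. Let $\mathcal E=\boxtimes_i\cF_i^\vee$, extended by zero to $k^Z$, and let $\cL_\psi$ be a nontrivial Artin--Schreier sheaf. For $\xi\in k^Z$, consider
\[
\Gamma=R\Gamma_c\big(k^Z\times W^\perp,\ \mathcal E(y)\otimes\cL_\psi(\langle y-\xi,\eta\rangle)\big).
\]
Integrating over $\eta\in W^\perp$ first gives $\Gamma=R\Gamma_c(\xi+W,\mathcal E)[-2\dim W^\perp]$.

Now integrate over $y$ first. For $i\in I_0$, the sheaf $\cF_i^\vee(y_i)\otimes\cL_\psi(\eta_iy_i)$ is nonconstant for every $\eta_i$, because it is wild at infinity when $\eta_i\neq0$. Its $H^2_c$ therefore vanishes. By K\"unneth, $\Gamma$ lies in degrees $\leq|I_0|+2s+2\dim W^\perp$. So $R\Gamma_c(\xi+W,\mathcal E)$ lies in degrees $\leq|I_0|+2s$.

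It follows that $R\pi_!\cF^\vee$ lies in degrees at most
\[
|I_0|+2s+2(\dim V-\dim W)\leq2\dim V-|I_0|+2s.
\]
Since $\pi$ is smooth, duality gives $R\pi_*\cF=R\mathcal Hom(R\pi_!\cF^\vee,\Ql)[-2\dim V]$, and the lemma follows.
\end{proof}

\subsection{Stalks at infinity}
For a vector space $V$, write $\overline V=\PP(V\oplus k)$. A nonzero $v\in V$ defines a point $[v]$ at infinity.

\begin{lemma}\label{lem:infinity}
Let $T$ be a variety and $t\in T$. Let $0\neq v\in V$, and let $\lambda$ be a linear form with $\lambda(v)=1$. Put $V'=V/kv$, and consider the natural maps
\[
\iota:V\times T\to\overline V\times T,\qquad\phi:V\times T\to V'\times T,\qquad\pi':V'\times T\to T.
\]
Let $K$ be a complex on $V\times T$. Suppose that, over an \'etale neighborhood of $([v],t)$, we have $K\simeq\phi^*K'\otimes\cM(\lambda)$ for a complex $K'$ on $V'\times T$ and a Kummer sheaf $\cM$. If $(R\pi'_*K')_t$ vanishes in degrees $\leq r$, then so does $(R\iota_*K)_{([v],t)}$.
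\end{lemma}
\begin{proof}
We may assume $K=\phi^*K'\otimes\cM(\lambda)$ where $\lambda\neq0$. Identify $V'$ with $\ker\lambda$. The map $(v',z)\mapsto[v+v':z]$ identifies $V'\oplus k$ with a chart of $\overline V$ centered at $[v]$. In this chart, $V$ is the locus $z\neq0$, on which $\lambda=1/z$ and $\phi=v'/z$.

Blow up the origin of the chart. The result is a line bundle $b:B\to\overline{V'}$, whose zero section is the exceptional divisor. The locus $z\neq0$ is the complement of the zero section in $b^{-1}(V')$, and $b=\phi$ there. Let $\widetilde K$ be the direct image of $K$ from this locus to $B\times T$. By proper base change, the stalk in question is $R\Gamma(\overline{V'}\times\{t\},\widetilde K)$, taken over the zero section.

Locally on $\overline{V'}$, choose a fiber coordinate $y$ on $B$. Then $z=yz'$ for a function $z'$ on the base, and
\[
K=(K'\otimes\cM(1/z'))\boxtimes\cM(1/y).
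\]
If $\cM$ is nontrivial, then $\widetilde K$ vanishes on the zero section by K\"unneth and \eqref{eq:kummer}. If $\cM$ is trivial, let $K''$ be the direct image of $K'$ on $\overline{V'}\times T$. By smooth base change and the Gysin triangle, the restriction of $\widetilde K$ to the zero section is an extension of $K''[-1]$ by $K''$. Finally, $R\Gamma(\overline{V'}\times\{t\},K'')=(R\pi'_*K')_t$ by proper base change.
\end{proof}

\subsection{The key lemma}
We now localize Lemma~\ref{lem:pv}. No smoothness or transversality is required of $T$ or of the functions $\xi_i$.

\begin{lemma}[Key lemma]\label{lem:key}
Let $V$ be a vector space, $T$ a variety, $t\in T$, and $\cG$ a lisse sheaf on an open set $T^\circ\subseteq T$. For each $i$ in a finite set $Z$, take a linear form $\lambda_i$ on $V$, a regular function $\xi_i$ on $T$ with $\xi_i(t)=0$, and a nontrivial Kummer sheaf $\cL_i$. Let $\jmath:U\to V\times T$ be the inclusion of the locus in $V\times T^\circ$ where all $\lambda_i+\xi_i$ are nonzero, and put
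\[
K=R\jmath_*\Big(\cG\otimes\bigotimes_{i\in Z}\cL_i(\lambda_i+\xi_i)\Big).
\]
If the forms indexed by $I_0\subseteq Z$ are independent, then $K_{(0,t)}$ vanishes in degrees less than $|I_0|-2|Z\setminus I_0|$.
\end{lemma}
\begin{proof}
Let $\pi:V\times T\to T$ be the projection. By Lemma~\ref{lem:pv} over $T^\circ$, the projection formula, and left exactness of direct image from $T^\circ$ to $T$, the complex $R\pi_*K$ vanishes in the stated degrees. It suffices to prove that
\begin{equation}\label{eq:localglobal}
(R\pi_*K)_t\simeq R\Gamma(V\times\{t\},K)\simeq K_{(0,t)}.
\end{equation}

For $Y\subseteq Z$, define $K_Y$ in the same way as $K$, using only the indices in $Y$. By smooth base change, $K_Y$ is pulled back from $(V/\bigcap_{i\in Y}\ker\lambda_i)\times T$. On the open set where $\lambda_i+\xi_i\neq0$ for all $i\notin Y$, the projection formula gives
\begin{equation}\label{eq:factor}
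K\simeq K_Y\otimes\bigotimes_{i\notin Y}\cL_i(\lambda_i+\xi_i).
\end{equation}

Let $K^\flat$ be the extension by zero of the restriction of $K$ to $V\times(T\setminus\{t\})$. The first isomorphism in \eqref{eq:localglobal} amounts to $(R\pi_*K^\flat)_t=0$. We prove this by induction on $\dim V$, the case $V=0$ being clear. By proper base change, it is enough to show that $R\iota_*K^\flat$ vanishes on $\overline V\times\{t\}$. It vanishes on $V\times\{t\}$ by definition.

At a point $([v],t)$ at infinity, choose $\lambda$ with $\lambda(v)=1$, and apply \eqref{eq:factor} with $Y=Z(v)$. For $i\notin Y$, the function $(\lambda_i+\xi_i)/\lambda$ is a unit near $([v],t)$. Hence, \'etale locally,
\[
K^\flat\simeq\phi^*(K')^\flat\otimes\cM(\lambda),\qquad\cM=\bigotimes_{i\notin Y}\cL_i,
\]
where $K'$ is the complex attached to $V/kv$ and the indices in $Y$. The stalk vanishes by Lemma~\ref{lem:infinity} and the induction hypothesis.

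For the second isomorphism we use the contraction argument for monodromic sheaves; cf.~\cite{Ve}. Partition $V\setminus\{0\}$ into the locally closed cones $\Sigma_Y=\{v\neq0:Z(v)=Y\}$. By \eqref{eq:factor}, the cohomology sheaves of $K$ on $\Sigma_Y\times\{t\}$ are sums of copies of $\mathcal N=\bigotimes_{i\notin Y}\cL_i(\lambda_i)$. So it suffices to show that the extension by zero of $\mathcal N$ from $\Sigma_Y$ to $V$ has no cohomology. We may compute on the blow-up of $V$ at $0$, which is a line bundle over $\PP(V)$. Locally on $\PP(V)$, the sheaf is an external product whose fiber factor is a Kummer sheaf extended by zero to $\A^1$. Its direct image on $\PP(V)$ vanishes by K\"unneth and \eqref{eq:kummer}.
\end{proof}

\subsection{Regular sets of coordinates}
To apply the key lemma, we must treat certain linear forms in variables $y_\zeta$, and certain linear forms in the $y_\zeta^{-1}$, as independent local coordinates. This may require holding some of the variables fixed.

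\begin{definition}
Let $A$ be a finite set, let $P,Q\subseteq k^A$ be subspaces, and let $y\in k^A$. For $B\subseteq A$, write $P|_B$ and $Q|_B$ for the projections to $k^B$. We call $B$ \defn{regular} for $y$ if $y_\zeta\neq0$ for all $\zeta\in B$, and no nonzero pair $(a,b)\in P|_B\times Q|_B$ satisfies $a_\zeta y_\zeta^2=b_\zeta$ for all $\zeta\in B$.
\end{definition}

\begin{lemma}\label{lem:regular}
Let $L\geq1$. The vectors $y\in k^A$ that have no regular set of size at least $L$ lie in a closed cone of dimension less than $L+\dim P+\dim Q$.
\end{lemma}
\begin{proof}
The set of such $y$ is stable under scaling, so only the dimension needs proof. Given such a $y$, let $B_0$ be its support. If $B_{s-1}$ is not regular, choose a nonzero pair $(a,b)$ violating the condition, and put $B_s=\{\zeta\in B_{s-1}:a_\zeta=0\}$. This is a proper subset of $B_{s-1}$, and both $a$ and $b$ vanish on it. The process ends at a regular set, possibly empty, which has fewer than $L$ elements.

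Fix one of the finitely many possible chains, and put $d_s=\dim P|_{B_s}+\dim Q|_{B_s}$. On $B_{s-1}\setminus B_s$ we have $y_\zeta^2=b_\zeta/a_\zeta$, where $(a,b)$ lies in the kernel of restriction from $B_{s-1}$ to $B_s$. This kernel has dimension $d_{s-1}-d_s$, so these coordinates of $y$ range over a set of at most that dimension. Summing over $s$ and adding the coordinates in the last set gives a total less than $d_0+L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
\begin{proof}
Write $X=\{u:u\bar u=g\}$, and put
\[
r=\lfloor n/10^6\rfloor\geq1,\qquad L=\lfloor n/300\rfloor,\qquad I=\{0,\dots,L-1\}.
\]
Then $n/L\leq301$ and $L\geq3000r$.

\medskip
\noindent\emph{Case 1 (semisimple): $p\nmid n$.}

We use the coordinates $u(\zeta)$, for $\zeta\in\mu_n$, so that $nu_i=\sum_\zeta u(\zeta)\zeta^{-i}$. Fix a connected component of $X$, and let $U$ be its intersection with $X^*$. The component is a torus of dimension $m=\lfloor(n-1)/2\rfloor$. It is the slice $w=1$ of a cone $C\subseteq R\oplus k$ with equations
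\[
u(\zeta)u(\zeta^{-1})=g(\zeta)w^2\quad(\zeta^2\neq1),\qquad u(\zeta)=c_\zeta w\quad(\zeta^2=1),
\]
where $c_\zeta$ is a square root of $g(\zeta)$. Call $A\subseteq\mu_n\setminus\{\pm1\}$ a \emph{half} if it contains exactly one element of each pair $\{\zeta,\zeta^{-1}\}$ in this set. The slice $w=0$ of $C$ is the union, over all halves, of the $m$-dimensional spaces
\[
V_A=\{u:u(\zeta)=0\text{ for }\zeta\notin A\}\simeq k^A.
\]

We claim that the forms $u_i$ are $L$-spread on $V_A$. A relation $\sum_i\tau_iu_i=0$ on $V_A$ says that $\tau$ vanishes on the half $A^{-1}$. Suppose $\tau\neq0$ is supported on two intervals of length $L$. By Lemma~\ref{lem:two}, at least $m-L>n/3$ elements of $A^{-1}$ satisfy an equation $\zeta^D=c$, with $D$ a proper divisor of $n$. This forces $D=n/2$. But then the solutions in $\mu_n$ are stable under inversion, so at most $n/4$ of them lie in a half. This contradiction proves the claim.

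For a half $A$ and a subset $Z\subseteq\Z/n$, define subspaces of $k^A$ by
\[
P_Z=\operatorname{span}\{(\zeta^{-i})_\zeta:i\in Z\},\qquad Q_Z=\operatorname{span}\{(g(\zeta)\zeta^i)_\zeta:i\in Z\}.
\]
Consider the vectors $y\in V_A$ with $Z(y)\supseteq I$. They form a space of dimension $m-L$. Outside a closed cone of dimension at most $m-L-r-1$, they satisfy:
\begin{enumerate}[label=(\roman*)]
\item $|Z(y)\setminus I|\leq301r$;
\item $y$ has a regular set $B$ of size at least $L$ with respect to $P_{Z(y)}$ and $Q_{Z(y)}$.
\end{enumerate}
Indeed, (i) is Lemma~\ref{lem:zeros}. It implies $|Z(y)|\leq2L$. For each of the finitely many sets $Z$ of size at most $2L$, Lemma~\ref{lem:regular} excludes a cone of dimension less than $5L\leq m-L-r$. This gives (ii).

Define $\Lambda\subseteq\PP(R\oplus k)$ by the equations $w=0$ and $u_i=0$ for $i\in I$, together with $m-L-r-1$ general linear forms. These are $m-r$ equations in all. Every point of $\Lambda\cap\PP(C)$ is represented by a vector $y^0$, in some $V_A$, that satisfies (i) and (ii). By Lemma~\ref{lem:lefschetz}, it remains to show that the direct image of $\cL|_U$ has no stalk cohomology in degrees $\leq r$ at such a point.

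By smooth base change, we may compute this stalk on $C$ at $y^0$. Put $Z=Z(y^0)$. The pullback of $\cL$ is $\bigotimes_i\cL_i(u_i/w)$. \'Etale locally at $y^0$, it is
\[
\cM(w)\otimes\bigotimes_{i\in Z}\cL_i(nu_i)\quad\text{on the locus }w\prod_{i\in Z}u_i\neq0,
\]
for a Kummer sheaf $\cM$. Take $B$ as in (ii), and write $y_\zeta=u(\zeta)$ for $\zeta\in B$. The open part of $C$ where these are nonzero is $\Gm^B\times C'$. Here $C'$ has coordinates $w$ and $u(\zeta)$ for $\zeta\notin B\cup B^{-1}$. On this open part,
\begin{equation}\label{eq:coordinates}
nu_i=\sum_{\zeta\in B}\zeta^{-i}y_\zeta+w^2\sum_{\zeta\in B}g(\zeta)\zeta^iy_\zeta^{-1}+\sum_{\zeta\notin B\cup B^{-1}}\zeta^{-i}u(\zeta).
\end{equation}
As $i$ runs over $Z$, the first two sums are $\sigma(y)$ and $\sigma'(y^{-1})$ for linear maps $\sigma,\sigma':k^B\to k^Z$. Let $W$ and $W'$ be their images. Put $T=W'\times C'$, and define
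\[
\Phi:\Gm^B\times C'\to W\times T,\qquad(y,c)\mapsto\big(\sigma(y)-\sigma(y^0|_B),\ \sigma'(y^{-1}),\ c\big).
\]
The duals of $W$ and $W'$ are $P_Z|_B$ and $Q_Z|_B$. The codifferential of the first two components is
\[
(a,b)\longmapsto\sum_{\zeta\in B}(a_\zeta-b_\zeta y_\zeta^{-2})\,dy_\zeta.
\]
It is injective at $y^0$ because $B$ is regular. So $\Phi$ is smooth at $y^0$, which it maps to a point $(0,t)$.

By \eqref{eq:coordinates}, for $i\in Z$ we have $nu_i=\Phi^*(\lambda_i+\xi_i)$, where $\lambda_i$ is the $i$-th coordinate on $W$ and $\xi_i$ is a regular function on $T$. We have $\xi_i(t)=0$ because $u_i$ vanishes at $y^0$. The forms $\lambda_i$ with $i\in I$ are independent by the Vandermonde determinant, since $|B|\geq L$. By smooth base change, our stalk is the stalk in Lemma~\ref{lem:key}, with $V=W$, $T^\circ=\{w\neq0\}$, $\cG=\cM(w)$ and $I_0=I$. By (i), it vanishes in degrees less than $L-602r$, and $L-602r>r$.

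\medskip
\noindent\emph{Case 2 (modular): $p\mid n$.}

Here we cover $X$ by affine spaces. Put $M=n/p$, and define
\[
h=(x^M-1)^{\lfloor p/2\rfloor},\qquad J=(x^M-1)^{\lceil p/2\rceil}R,\qquad J^-=\{y\in J:y+\bar y=0\}.
\]
The ideal $J$ has annihilator $(h)$, and $\bar J=J$ and $J^2=0$. Hence $1+J^-$ is a subgroup of $G$. Its orbit through $u\in X$ is $u+V_u$, where $V_u=uJ^-\subseteq J$.

Put $N=M$ if $p\leq3$, and $N=n$ if $p\geq5$. Then $h\mid x^N-1$, and $d=\deg h$ satisfies $d\geq n/3$ and $d\geq2N/5$. Also $L\leq N/100$. The coefficients of an element $v\in J$ have period $N$, so they give forms $v_i$ on $V_u$ indexed by $\Z/N$. The restriction of $\cL$ to $u+V_u$ is
\begin{equation}\label{eq:fiber}
\bigotimes_{i\in\Z/N}\cF_i(v_i),\qquad\cF_i(y)=\bigotimes_{\substack{l\in\Z/n\\ l\equiv i\bmod N}}\cL_l(y+u_l).
\end{equation}
We claim that, outside a closed subset of $X$ of codimension at least $r+1$:
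\begin{enumerate}[label=(\roman*),start=3]
\item the forms $v_i$ are $L$-spread on $V_u$;
\item $\cF_i$ is nonconstant for all but at most $r+1$ indices $i\in I$.
\end{enumerate}

For (iii), let $0\neq\tau\in R_N$ be supported on two intervals of length $L$. We first show that
\begin{equation}\label{eq:gcd}
\deg\gcd(\tau,h)\leq d/2+L.
\end{equation}
Since $N/5\leq d/2$, Lemma~\ref{lem:two} reduces this to showing $\deg\gcd(x^D-c,h)\leq d/2$ for proper divisors $D$ of $N$. If $p\leq3$, then $D\leq N/2=d/2$. If $p\geq5$ and $D\mid M$, then $D\leq M\leq d/2$. In the remaining case, the $p$-part $e$ of $n$ divides $D$. Then $x^D-c$ has $D/e\leq n/(2e)$ distinct roots, while $h$ has $n/e$ distinct roots of equal multiplicity. This proves \eqref{eq:gcd}.

Suppose $\sum_i\tau_iv_i=0$ on $V_u$, and lift $\tau$ to $R$. The relation says that $\bar\tau v$ has constant coefficient zero for all $v\in V_u$. Taking $v=u(z-\bar z)$ shows that $(\bar\tau u-\tau\bar u)z$ has constant coefficient zero for all $z\in J$. As $J$ is an ideal, this product is zero, and so
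\begin{equation}\label{eq:relation}
\bar\tau u\equiv\tau\bar u\pmod h.
\end{equation}
If $u$ and $u\gamma$ both satisfy \eqref{eq:relation}, with $\gamma\in G$, then $\gamma^2\equiv1$ modulo $h/\gcd(\tau,h)$. By \eqref{eq:gcd} and Lemma~\ref{lem:image}, the solutions for a fixed $\tau$ have codimension at least $(d/2-L)/4-1$ in $X$. Now $\tau$ varies in finitely many spaces of dimension at most $2L$. Therefore (iii) fails only in codimension at least
\[
\frac{d/2-L}{4}-1-2L\ \geq\ \frac n{24}-\frac{9L}4-1\ \geq\ r+1.
\]

Property (iv) is automatic for $p\geq5$, so let $p\leq3$. Let $u'\in R_N$ be the reduction of $u$. Its coefficient $u_i'$ is the sum of the $p$ values $u_l$ occurring in $\cF_i$. If $u'_i\neq0$, these two or three values are not all equal. One of them then occurs exactly once, so $\cF_i$ is ramified. Thus it suffices to bound the locus where $u_i'=0$ for at least $r+2$ indices $i\in I$.

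The image $X'$ of $X$ in $R_N$ has dimension at least $N/2-1$ by Lemma~\ref{lem:image}, and all fibers of $X\to X'$ have the same dimension. The projection of $X'$ to the first $\lfloor N/2\rfloor$ coordinates has finite fibers. Otherwise a point at infinity of a fiber would give $0\neq z\in R_N$ with $z\bar z=0$ and with these coordinates zero. Such a $z$ is a shift of a polynomial of degree less than $N/2$, so $z\bar z=0$ would hold in the domain $k[x,x^{-1}]$, which is impossible. The locus in question therefore has dimension at most $N/2-r-2$ in $X'$, and codimension at least $r+1$. This proves the claim.

Now fix $u$ satisfying (iii) and (iv), and let $U_u=(u+V_u)\cap X^*$. By (iii), $\dim V_u\geq2L$. By Lemma~\ref{lem:zeros}, there is an $(r+1)$-dimensional subspace of $V_u$ whose nonzero vectors $v$ all satisfy $Z(v)\supseteq I$ and $|Z(v)\setminus I|\leq301r$. Let $\Lambda$ be the corresponding $r$-dimensional linear space at infinity in $\overline{V_u}$.

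Let $[v]\in\Lambda$, and choose $\lambda$ with $\lambda(v)=1$. \'Etale locally at $[v]$, the factors of \eqref{eq:fiber} with $i\notin Z(v)$ combine to a Kummer sheaf $\cM(\lambda)$. The other factors come from $V_u/kv$. Apply Lemma~\ref{lem:pv} to them, with $T$ a point and $I_0$ the set of $i\in I$ for which $\cF_i$ is nonconstant. Their cohomology vanishes in degrees less than
\[
(L-r-1)-2(302r+1),
\]
and this number exceeds $r$. Lemmas~\ref{lem:infinity} and~\ref{lem:lefschetz} give $H^a(U_u,\cL)=0$ for $a\leq r$. With $s=\dim J^-$, duality yields
\begin{equation}\label{eq:goodfiber}
H^b_c(U_u,\cL^\vee)=0\qquad\text{for }b\geq2s-r.
\end{equation}

Finally, extend $\cL^\vee$ by zero to $X$, and let $\kappa:X\times J^-\to X$ be the map $(u,y)\mapsto u(1+y)$. It differs from the first projection by an automorphism of $X\times J^-$, so
\[
R\Gamma_c(X\times J^-,\kappa^*\cL^\vee)=R\Gamma_c(X^*,\cL^\vee)[-2s].
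\]
Compute the left side using the first projection. By \eqref{eq:goodfiber}, the open set where (iii) and (iv) hold contributes in degrees at most $2\dim X+2s-r-1$. Its complement contributes in degrees at most $2(\dim X-r-1)+2s$. Hence $H_c^b(X^*,\cL^\vee)=0$ for $b\geq2\dim X-r$, and duality completes the proof.
\end{proof}

\section{Counting primitive elements}\label{sec:count}

We now pass from cohomology to character sums, and from character sums to primitive elements. The map
\[
\alpha\longmapsto u(\alpha):=\sum_{i\in\Z/n}\alpha^{q^i}x^i
\]
identifies $\Fqn\otimes_{\Fq}k$ with $R$ as a vector space, and so gives the affine space $R$ an $\Fq$-structure. We have
\[
u(\alpha)\overline{u(\alpha)}=\sum_i\Tr(\alpha^{1+q^i})x^i.
\]
If $\beta$ is normal, its circulant Gram matrix is invertible, so $u(\beta)$ is a unit. The coset $X=u(\beta)G$ is defined over $\Fq$ for this structure, and $X(\Fq)=X^*(\Fq)=S_\beta$.

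The locus where all $u_i$ are nonzero is the torus $\operatorname{Res}_{\Fqn/\Fq}\Gm$. For a character $\chi$ of $\Fqn^\times$, the Lang isogeny of this torus gives a rank one sheaf $\cL_\chi$ of finite order with trace function $\chi$ \cite[Sommes trig., \S1]{SGA}. Over $\Fqn$ the torus splits, and the trace function becomes $u\mapsto\prod_{i=0}^{n-1}\chi(u_i^{q^{n-i}})$. Thus $\cL_\chi\simeq\bigotimes_i\cL_i(u_i)$ over $k$, where each Kummer sheaf $\cL_i$ has the same order as $\chi$.

\begin{proposition}\label{prop:char}
If $H^a(X^*,\cL_\chi^\vee)=0$ for all $a\leq n/10^6$, then \eqref{eq:char} holds for $\chi$.
\end{proposition}
\begin{proof}
Put $d=\dim X$ and $r=\lfloor n/10^6\rfloor$. By duality, $H^b_c(X^*,\cL_\chi)=0$ for $b\geq2d-r$. By Deligne's theorem \cite{De}, the Frobenius eigenvalues on $H^b_c$ have absolute value at most $q^{b/2}$. The trace formula and Lemma~\ref{lem:betti} give
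\[
\Big|\sum_{\alpha\in S_\beta}\chi(\alpha)\Big|\leq2^{12n}q^{d-(r+1)/2}\leq2^{12n}q^{d-\delta n}.
\]
If $\gamma\in G$ has coefficients in $\Fq$, then $\gamma u(\beta)=u(\alpha)$ for some $\alpha\in S_\beta$. For the $\Fq$-structure given by the coefficients, the identity component of $G$ is a product of a torus and a connected unipotent group. It therefore has at least $(q-1)^d$ rational points. So $|S_\beta|\geq(q-1)^d\geq2^{-n}q^d$, and \eqref{eq:char} follows.
\end{proof}

\begin{proposition}\label{prop:sieve}
There is an effectively computable absolute constant $q_0$ such that, for $q>q_0$, the bound \eqref{eq:char} for all nontrivial $\chi$ implies \eqref{eq:count}.
\end{proposition}
\begin{proof}
M\"obius inversion on the poset of subgroups of $\Fqn^\times$ gives Vinogradov's formula for the indicator function of the primitive elements:
\[
\frac{\varphi(q^n-1)}{q^n-1}\sum_{e\mid q^n-1}\frac{\mu(e)}{\varphi(e)}\sum_{\operatorname{ord}\chi=e}\chi(\alpha).
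\]
Average over $S_\beta$. The term $e=1$ is the main term, and each other squarefree $e$ contributes at most $(2^{13}q^{-\delta})^n$ to $|\varepsilon|$. By the divisor bound, there is an effective absolute constant $C\geq1$ such that $q^n-1$ has at most $Cq^{\delta n/4}$ divisors. Hence $|\varepsilon|\leq(2^{13}Cq^{-3\delta/4})^n$, and we may take $q_0=(2^{13}C)^{4/\delta}$.
\end{proof}

Theorem~\ref{thm:key} and these two propositions prove Theorem~\ref{thm:count} under hypothesis (a).

\section{The case $n<10^6$, self-dual}\label{sec:small}

If $\beta$ is self-dual, then $X=G$. For $n<10^6$, Proposition~\ref{prop:char} requires only the vanishing of $H^0$. We prove this for all admissible $(q,n)$, apart from one case, which we then evaluate directly.

\subsection{Nontrivial monodromy}
Let $G_0$ be the identity component of $G$.

\begin{lemma}\label{lem:components}
If $(q,n)$ is admissible, then $G=G_0\cup(-G_0)$.
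\end{lemma}
\begin{proof}
The only root of $x^n-1$ that equals its inverse is $1$. So $R=R^{(1)}\times R'\times R''$, where the involution exchanges $R'$ and $R''$, and $R^{(1)}=k[x]/(x-1)^e$ with $e$ the $p$-part of $n$. Accordingly $G\simeq G^{(1)}\times(R')^\times$, and the second factor is connected. Let $\mathfrak m$ be the maximal ideal of $R^{(1)}$.

If $p=2$, then $e\leq2$ and $G^{(1)}=1+\mathfrak m$. If $p$ is odd, each element of $G^{(1)}$ is $\pm\gamma$ with $\gamma\in1+\mathfrak m$. Since $\gamma^e=1$, we have $\gamma=v/\bar v$ for $v=\gamma^{(e+1)/2}$. So $G^{(1)}\cap(1+\mathfrak m)$ is the image of $1+\mathfrak m$ under $v\mapsto v/\bar v$, and is connected.
\end{proof}

\begin{proposition}\label{prop:h0}
Let $(q,n)$ be admissible with $n\geq2$, and let $\cL=\bigotimes_i\cL_i(u_i)$ with nontrivial Kummer sheaves $\cL_i$. Then $H^0(G^*,\cL)=0$, unless $n=p=3$ and every $\cL_i$ has order $2$.
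\end{proposition}
\begin{proof}
The sheaf $\cL$ is isomorphic to its pullback under $u\mapsto-u$. By Lemma~\ref{lem:components}, it suffices to show that $\cL$ is nonconstant on $G_0\cap G^*$.

If $n=2$, then $p=2$ and $G$ is the line $u_0+u_1=1$. The sheaf is ramified at $u_0=0$.

If $n=3$, then $G_0$ is given by $u_0+u_1+u_2=1$ and $u_0u_1+u_1u_2+u_2u_0=0$. Its projective closure is a smooth conic. At the point $u=x^a$, the two coordinates other than $u_a$ vanish simply. If $\cL$ is constant, it follows that $\cL_i\otimes\cL_l$ is trivial whenever $i\neq l$, and so all $\cL_i$ have order $2$. If $p\neq3$, the conic has two distinct points at infinity, where all three coordinates have simple poles. The sheaf is then ramified at these points. This leaves only the stated exception.

Now let $n\geq5$. Differentiating $v\mapsto v/\bar v$ shows that the tangent space $T_1G$ contains $x^i-x^{-i}$ for all $i$. In particular $du_2\neq0$ at $1$. So the divisor $u_2=0$ has a unique component $D$ through $1$. It is smooth at $1$, and $u_2$ vanishes simply along it. We show that no other coordinate vanishes identically on $D$, which implies that $\cL$ is ramified along $D$.

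Suppose $u_i$ vanishes on $D$. Then $i\neq0$, and $du_i$ is a multiple of $du_2$ on $T_1G$. Evaluating on $x^i-x^{-i}$ shows that $i=\pm2$ or $i=n/2$.

If $i=n/2$, then $p=2$, and $G$ contains the line $1+k\omega$ with $\omega=\sum_lx^l$. The form $du_{n/2}$ is nonzero on $\omega$ and vanishes on $x^2-x^{-2}$, so it is not a multiple of $du_2$.

If $i=-2$, we use the identity $u+\bar u=2-(u-1)(\bar u-1)$ on $G$. It shows that the coefficient of $x^2$ in $(u-1)(\bar u-1)$ vanishes on $D$. Taking lowest order terms, the coefficient of $x^2$ in $s\bar s$ vanishes for all $s\in T_1D$. But $s=x-x^{-1}$ lies in $T_1D$, and $s\bar s=2-x^2-x^{-2}$. This is a contradiction, so $i=2$.
\end{proof}

\subsection{Cubic extensions in characteristic three}

\begin{lemma}\label{lem:cubic}
Let $n=p=3$, and let $\chi$ be the quadratic character of $\mathbb F_{q^3}^\times$. If $q$ is a power of $9$, then every self-dual element is a square. Otherwise, the sum of $\chi$ over the self-dual elements is zero.
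\end{lemma}
\begin{proof}
A self-dual element $\alpha$ has minimal polynomial $y^3-\epsilon y^2-\nu$, where $\epsilon=\pm1$ is its trace and $\nu$ is its norm. In characteristic $3$, the discriminant of this polynomial is $-\epsilon\nu$. It is a nonzero square in $\Fq$, because the Galois group has order $3$. If $q$ is a power of $9$, then $-1$ is a square in $\Fq$. So $\nu$ is a square in $\Fq$, and $\alpha$ is a square in $\mathbb F_{q^3}$. Otherwise $\chi(-1)=-1$, and the terms for $\alpha$ and $-\alpha$ cancel.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:main}]
For Theorem~\ref{thm:count}, it remains to treat hypothesis (b) with $n<10^6$. The pair $(q,n)$ is admissible by Theorem~\ref{thm:known}(b). Propositions~\ref{prop:h0} and~\ref{prop:char} give \eqref{eq:char}, except when $n=p=3$ and $\chi$ is quadratic. In that case the sum is zero by Lemma~\ref{lem:cubic}. Proposition~\ref{prop:sieve} then gives \eqref{eq:count}.

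For Theorem~\ref{thm:main}, let $q>q_0$. If $(q,n)$ is admissible and not of the form $(9^a,3)$, choose a self-dual element $\beta$. Since $|\varepsilon|<1$ in \eqref{eq:count}, the set $S_\beta$ contains a primitive element. Conversely, admissibility is necessary by Theorem~\ref{thm:known}(b), and the pairs $(9^a,3)$ are excluded by Lemma~\ref{lem:cubic}.
\end{proof}

\end{document}
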